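\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Hypergraph removal in sparse pseudo-random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a $(p,\beta)$-jumbled graph on $n$ vertices, and regard its $t$-cliques as the edges of a $t$-uniform hypergraph. We prove that if $\beta\le cp^{s+t-2}n$, then the removal lemma and the theorems of Tur\'an and Ramsey for the complete hypergraph $K_s^{(t)}$ hold relative to this hypergraph. This extends the graph theorems of Conlon, Fox and Zhao to every uniformity. The same conclusions hold in $G(n,p)$ when $p\ge C(\log n/n)^{1/(s+t-2)}$, and for Tur\'an's theorem this exponent is best possible up to a factor less than two. The proof rests on an inverse theorem for weighted box norms and a transference to the dense setting.
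\end{abstract}

\maketitle

\section{Introduction}

The hypergraph removal lemma of Gowers \cite{Go} and of Nagle, R\"odl, Schacht and Skokan \cite{NRS,RS} says that a hypergraph with few copies of a fixed hypergraph $F$ can be made $F$-free by deleting few edges. Much work has gone into proving this lemma, and the theorems of Ramsey and Tur\'an, relative to sparse structures; see Conlon's survey \cite{Co}. For random graphs the basic results are due to R\"odl and Ruci\'nski \cite{RR}, Conlon and Gowers \cite{CG} and Schacht \cite{Sc}. For deterministic graphs the usual hypothesis is that $\Gamma$ is \emph{$(p,\beta)$-jumbled}, meaning that
\[
\big|e(X,Y)-p|X||Y|\big|\le\beta\sqrt{|X||Y|}
\]
for all sets of vertices $X,Y$. Kohayakawa, R\"odl, Schacht and Skokan \cite{KRSS} proved the triangle removal lemma for $\beta\le cp^3n$; the optimality of this condition is studied in \cite{Kn}. Conlon, Fox and Zhao \cite{CFZ1} proved the removal, Tur\'an and Ramsey theorems for $K_s$ when $\beta\le cp^sn$.

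A graph carries a hypergraph of each uniformity $t$, formed by its $t$-cliques. This raises the question whether jumbledness of $\Gamma$ is enough for the \emph{hypergraph} theorems to hold among the cliques of $\Gamma$, and how sparse $\Gamma$ may then be. For Ramsey's theorem this is the problem of colouring cliques instead of edges, as in the theorem of Ne\v{s}et\v{r}il and R\"odl \cite{NR}; dense random hosts were considered by Basu, R\"odl and Sales \cite{BRS}. The obvious argument, which looks for a clique as large as the hypergraph Ramsey number, needs $\beta\le cp^{R-1}n$ with $R$ of tower type.

The known transference theorems do not answer this question for $t\ge3$. The relative removal lemma of \cite{CFZ2} requires the hyperedges of the host to behave independently. Cliques do not: the four triangles of a tetrahedron appear in $G(n,p)$ with probability $p^6$, while the product of their probabilities is $p^{12}$. The methods of \cite{CG,Sc} use independence together with union bounds, and here there are far more cliques to colour than there are random edges. Closer to our setting are results which allow weights on faces of lower dimension. Magyar and Titichetrakun \cite{MT} and Cook, Magyar and Titichetrakun \cite{CMT} treat weights built from linear forms. Allen, Davies and Skokan \cite{ADS} prove regularity and counting lemmas for weighted complexes under counting hypotheses on the host, and \cite{HDX} bounds counts in pseudo-random subsets of high-dimensional expanders. We know of no earlier removal lemma for $t\ge3$ under an explicit jumbledness condition.

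We prove such a lemma, with an exponent that is linear in the size of $F$. The following hypothesis covers both jumbled and random graphs.

\begin{definition}
Let $0<p,\gamma\le1$ and $D\ge1$. A graph $\Gamma$ on $n$ vertices is \emph{$(p,D,\gamma)$-uniform} if for all sets of vertices $X,Y$
\begin{equation}\label{unif}
\big|e(X,Y)-p|X||Y|\big|\le\gamma p\,\big(|X|+p^{D-1}n\big)\big(|Y|+p^{D-1}n\big).
\end{equation}
\end{definition}

Every $(p,\gamma p^Dn)$-jumbled graph is $(p,D,\gamma)$-uniform, and with high probability so is $G(n,p)$ if $p^Dn\ge40\gamma^{-2}\log n$ (see the Appendix).

Let $t\ge2$, and let $F$ be a $t$-uniform hypergraph with $v$ vertices and at least one edge. Its \emph{shadow} is the graph of all pairs contained in an edge of $F$. We write $\Delta(F)$ for the maximum degree of the shadow and $\ell(F)$ for its number of edges. Our main result is the following.

\begin{thm}\label{main}
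For every $F$ and $\eps>0$ there are $\delta,\gamma>0$ with the following property. Let $\Gamma$ be a $(p,D,\gamma)$-uniform graph on $n$ vertices, where
\[
D=\Delta(F)+t-1 .
\]
If a set $H$ of $t$-cliques of $\Gamma$ contains at most $\delta p^{\ell(F)}n^v$ copies of $F$, then it can be made $F$-free by deleting at most $\eps p^{\binom t2}n^t$ of its members.
\end{thm}

The same method transfers the extremal theorems. Let $\pi(F)$ be the Tur\'an density of $F$.

\begin{thm}\label{ramsey}
For every $F$, $\eps>0$ and $r\ge2$ there are $\delta,\gamma>0$ such that the following hold in every $(p,D,\gamma)$-uniform graph $\Gamma$ on $n$ vertices, where $D=\Delta(F)+t-1$.
\begin{enumerate}
\item Every set containing a proportion at least $\pi(F)+\eps$ of the $t$-cliques of $\Gamma$ contains at least $\delta p^{\ell(F)}n^v$ copies of $F$.
\item Every $r$-colouring of the $t$-cliques of $\Gamma$ has at least $\delta p^{\ell(F)}n^v$ monochromatic copies of $F$.
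\end{enumerate}
\end{thm}

For $F=K_s^{(t)}$ both theorems apply when $\beta\le\gamma p^{s+t-2}n$. For $t=2$ this is exactly the condition of \cite{KRSS,CFZ1}. For comparison, the best known condition guaranteeing a single copy of $K_s$ is $\beta\le cp^{s-1}n$; see \cite{Co}.

\begin{cor}\label{random}
Let $s>t\ge2$ and $F=K_s^{(t)}$. Given $\eps$ and $r$ there is $C$ such that, with high probability, $G(n,p)$ satisfies the conclusions of Theorems \ref{main} and \ref{ramsey} if
\[
p\ge C(\log n/n)^{1/(s+t-2)} .
\]
If $p=n^{-\alpha}$ with $2/(s+t-1)<\alpha<2/(t-1)$, then with high probability $G(n,p)$ has an $F$-free set containing a proportion $1-o(1)$ of its $t$-cliques.
\end{cor}

There are also explicit examples whose clique number does not depend on the number of colours. Let $\Gamma_{d,q}$ be the graph whose vertices are the lines in $\mathbb F_q^d$ spanned by vectors $x$ with $x\cdot x\ne0$, two lines being adjacent if they are orthogonal. It contains no $K_{d+1}$.

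\begin{cor}\label{orth}
Let $s>t\ge2$ and $d=2(s+t)-3$. For every $r$ and all sufficiently large prime powers $q$, every $r$-colouring of the $t$-cliques of $\Gamma_{d,q}$ has an $s$-clique all of whose $t$-subsets have the same colour.
\end{cor}

We do not determine the exact exponents. Corollary \ref{random} locates the exponent of the Tur\'an threshold only within a factor less than two, uniformly in $s$ and $t$. We expect $n^{-2/(s+t-1)}$ to be the true threshold, as it is for $t=2$.

The proof follows a familiar scheme. One bounds a weighted count by a norm of a single function, passes to a dense model, and applies the unweighted removal lemma; see \cite{Ta2,MT,CFZ2,CFSZ}. We use box norms with weights on lower faces, as in \cite{MT}. The difficulty is that a large box norm only gives correlation with functions of fewer variables \emph{inside common neighbourhoods}, and these are sparse. We turn this into a global correlation by deleting the weights one edge at a time, which is a form of the densification of \cite{CFZ1}. Each deletion uses the inverse theorem of one dimension lower, in the common neighbourhood of two vertices. A similar exchange of two vertices for one dimension occurs in Kahle's work on the connectivity of clique complexes \cite{Ka}.

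\subsection{Notation}
We write $[m]=\{1,\dots,m\}$ and $\E$ for the uniform average. The vertex set of $\Gamma$ is $V$, and $e(X,Y)$ counts the pairs $(x,y)\in X\times Y$ that are edges. Put $\nu(x,y)=p^{-1}$ if $xy$ is an edge and $\nu(x,y)=0$ otherwise. For $x\in V^I$ and $B\subseteq I$ let $x_B=(x_i)_{i\in B}$, listed in increasing order of $i$ when $I$ is a set of integers. A \emph{copy} of $F$ is an injective map taking edges to edges.

In Sections 2 and 3 all implied constants depend only on the number of variables involved. For $X,Y\ge0$ we write
\[
X\prec Y\qquad\text{if}\qquad X\le C(Y+\gamma)^c
\]
for such constants $C\ge1$ and $0<c\le1$. This relation is transitive. By H\"older's inequality it can be averaged: if $X(y)\prec Y(y)$ for all $y$, and $w\ge0$ has $\E w=O(1)$, then $\E\,wX\prec\E\,wY$.

\section{Weight systems and box norms}

Throughout Sections 2 and 3 the graph $\Gamma$ is $(p,D,\gamma)$-uniform. We use this in the form
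\begin{equation}\label{func}
\big|\E_{x,y}(\nu(x,y)-1)P(x)Q(y)\big|\le\gamma(1+\E P)(1+\E Q)
\qquad(0\le P,Q\le p^{1-D}).
\end{equation}
For $P=p^{1-D}\1_X$ and $Q=p^{1-D}\1_Y$ this is \eqref{unif}. In general $P$ and $Q$ are averages of such functions, and the right side is affine in each of them.

\subsection{Weight systems}

\begin{definition}
A \emph{weight system} consists of a graph $J$ on a finite set $I$, numbers $m_i\ge0$, and functions $u_i:V\to[0,p^{-m_i}]$ for $i\in I$. Its weight is
\[
w_J(x)=\prod_{i\in I}u_i(x_i)\prod_{ij\in J}\nu(x_i,x_j),\qquad x\in V^I .
\]
It is \emph{admissible} if $\E u_i\le1$ for all $i$, and $m_i+\deg_J(i)\le D$ for all non-isolated $i$.
\end{definition}

Deleting vertices or edges of $J$ preserves admissibility. The next lemma adapts the standard argument for counting in a jumbled graph \cite{CFZ1}.

\begin{lem}[Deleting an edge]\label{delete}
For an admissible system the following hold.
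\begin{enumerate}
\item $\E w_J=O(1)$.
\item Let $ab\in J$ and $|g|,|h|\le1$, where $g$ does not depend on $x_b$ and $h$ does not depend on $x_a$. Then
\[
\E\,w_Jgh=\E\,w_{J-ab}\,gh+O(\gamma).
\]
\item If $U\subseteq I$, and $\phi$ is a function of $x_U$ with $|\phi|\le1$, then
\[
\E\,w_J\phi=\Big(\prod_{i\notin U}\E u_i\Big)\,\E\,w_{J[U]}\phi+O(\gamma).
\]
\end{enumerate}
\end{lem}

\begin{proof}
We prove (1) and (2) together by induction on the number of edges. If there are none, then $\E w_J\le1$. Let $ab\in J$ and $I'=I\setminus\{a,b\}$. Fix $x_{I'}$ and put
\[
P(x_a)=u_a(x_a)\prod_{j\in I',\ aj\in J}\nu(x_a,x_j).
\]
Define $Q(x_b)$ in the same way. Admissibility gives $P,Q\le p^{1-D}$. Splitting $g$ and $h$ into positive and negative parts and using \eqref{func}, we get
\[
\big|\E(w_J-w_{J-ab})gh\big|\le4\gamma\,\E_{x_{I'}}w_{J[I']}(1+\E P)(1+\E Q).
\]
The last average is the sum of the total weights of $J[I']$, $J[I'\cup\{a\}]$, $J[I'\cup\{b\}]$ and $J-ab$. Each is $O(1)$ by induction. This proves (2), and (1) follows on taking $g=h=1$.

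For (3), apply (2) with $g=\phi$ and $h=1$ to delete, one at a time, all edges $ab$ with $b\notin U$.
\end{proof}

Fixing some variables gives a new weight system on the others. For $U\subseteq I$, $x_U\in V^U$ and $i\notin U$, define the \emph{link weight}
\begin{equation}\label{link}
u_i^{x_U}(y)=u_i(y)\prod_{j\in U,\ ij\in J}\nu(y,x_j).
\end{equation}
Its parameter is $m_i$ plus the number of neighbours of $i$ in $U$. Call $x_U$ \emph{heavy} if $\E u_i^{x_U}>2$ for some $i\notin U$, and \emph{light} otherwise.

\begin{lem}\label{heavy}
For an admissible system, $\E\,w_J\1[x_U\text{ is heavy}]=O(\gamma)$.
\end{lem}

\begin{proof}
Fix $i\notin U$, let $\phi(x_U)$ be the indicator of $\E u_i^{x_U}>2$, and let $M=\E\,w_{J[U]}\phi$. Lemma \ref{delete}(3), applied to $J[U\cup\{i\}]$, gives
\[
2M\le\E\,w_{J[U\cup\{i\}]}\phi\le M+O(\gamma).
\]
So $M=O(\gamma)$. The same lemma, applied to $J$, now gives $\E\,w_J\phi=O(\gamma)$. Sum over $i$.
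\end{proof}

\subsection{Cut norms and box norms}

Let $A$ be a non-empty finite set with weights $u=(u_i)_{i\in A}$, and let $K$ be the complete graph on $A$. For $B\subseteq A$ let $K^B$ be obtained from $K$ by \emph{doubling} $B$. This means replacing each $i\in B$ by two non-adjacent copies, with variables $x_i^0,x_i^1$ and the same weight $u_i$. For $\omega\in\{0,1\}^B$ let $x^\omega\in V^A$ have coordinates $x_i^{\omega_i}$ for $i\in B$ and $x_i$ for $i\notin B$.

\begin{definition}
The weighted \emph{cut norm} and \emph{box form} of $f:V^A\to\R$ are
\[
\|f\|_u=\sup_{(g_i)}\ \E\,w_Kf\prod_{i\in A}g_i,
\qquad
\Box_u(f)=\E\,w_{K^A}\prod_{\omega\in\{0,1\}^A}f(x^\omega).
\]
The supremum is over all $g_i:V^A\to[-1,1]$ with $g_i$ independent of $x_i$. When all $u_i=1$ we write $\|f\|_{\rm cut}$.
\end{definition}

The box form is the $2^{|A|}$-th power of the weighted box norm. It is always non-negative, since the average over $x_i^0,x_i^1$ for any one $i$ is a square times a non-negative weight.

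\begin{lem}[Gowers--Cauchy--Schwarz]\label{gcs}
Suppose that $\E u_i\le1$ and $m_i+2|A|-2\le D$ for all $i\in A$. Then $\|f\|_u\prec\Box_u(f)$.
\end{lem}

\begin{proof}
Fix the functions $g_i$ and put
\[
S_B=\E\,w_{K^B}\prod_{\omega\in\{0,1\}^B}\Big(f\prod_{i\notin B}g_i\Big)(x^\omega).
\]
Let $k\notin B$. The factors $g_k(x^\omega)$ are bounded by $1$ and do not involve $x_k$. Apply the Cauchy--Schwarz inequality in all variables other than $x_k$, with the weight $w'$ of the graph $K^B$ with $k$ deleted. This gives $S_B^2\le(\E w')\,S_{B\cup\{k\}}$. All degrees are at most $2|A|-2$, so $\E w'=O(1)$ by Lemma \ref{delete}. Since $S_A=\Box_u(f)$, the lemma follows.
\end{proof}

Both quantities are homogeneous in each $u_i$. Hence in Lemma \ref{gcs}, and in Proposition \ref{inverse} below, the condition $\E u_i\le1$ may be relaxed to $\E u_i\le2$ by halving the weights. We will use this in the links of light tuples.

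\section{The inverse theorem and the generalized von Neumann inequality}

\subsection{Adding one vertex}

Let $|A|=t\ge1$, let $z\notin A$ be a further index with weight $u_z$, and let $N\subseteq A$. Let $J_N$ consist of the complete graph on $A$ and the edges $zi$ for $i\in N$. For $f:V^A\to\R$ put
\begin{equation}\label{lambda}
\Lambda_N(f)=\sup_{(g_i)}\ \E\,w_{J_N}f(x_A)\prod_{i\in A}g_i(x_A,x_z),
\end{equation}
where $|g_i|\le1$ and $g_i$ is independent of $x_i$. As the $g_i$ can be chosen separately for each $x_z$, we have
\begin{equation}\label{lambda2}
\Lambda_N(f)=\E_{x_z}u_z(x_z)\,\|f\|_{u^{x_z}} .
\end{equation}
In particular $\Lambda_\emptyset(f)\le\|f\|_u$ if $\E u_z\le1$. The two parts of the next proposition are proved by a joint induction.

\begin{prop}\label{inverse}
Let $|A|=t$ and $|f|\le1$, and suppose that all vertex weights have mean at most $1$.
\begin{enumerate}
\item If
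\begin{equation}\label{budget}
m_i+2t-2+\1_N(i)\le D\quad(i\in A),\qquad m_z+2|N|-1\le D,
\end{equation}
then $\Lambda_N(f)\prec\|f\|_u$.
\item If $m_i+2t-1\le D$ for all $i\in A$, then $\Box_u(f)\prec\|f\|_u$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $t=1$ and $A=\{b\}$. Then $\|f\|_u=|\E u_bf|\le1$ and $\Box_u(f)=\|f\|_u^2$, which gives (2). In (1) only $N=\{b\}$ needs proof. There Lemma \ref{delete}(2) gives $\Lambda_N(f)\le\|f\|_u+O(\gamma)$.

Let $t\ge2$, and assume (2) for $t-1$ and all weights. Suppose that \eqref{budget} holds and $b\in N$. Put $A'=A\setminus\{b\}$. For a pair $(x_b,x_z)$ let $u'=(u_i')_{i\in A'}$ be the link weights \eqref{link}. Their parameters are $m_i'=m_i+1+\1_N(i)$, so
\begin{equation}\label{budget2}
m_i'+2(t-1)-1\le D\qquad(i\in A').
\end{equation}
Thus Lemma \ref{gcs} and the induction hypothesis both apply on $A'$ whenever $(x_b,x_z)$ is light.

Let $J^*$ be obtained from $J_N$ by doubling $A'$. In $J^*$ the vertex $b$ has degree $2t-1$, the vertex $z$ has degree $2|N|-1$, and each copy of $i\in A'$ has degree $2t-3+\1_N(i)$. By \eqref{budget}, both $J^*$ and its subgraph $J_N$ are admissible.

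For a function $g(x_z,x_{A'})$ with $|g|\le1$, define
\[
Q(g)=\E_{x_b,x_z}u_b(x_b)u_z(x_z)\,\Box_{u'}(fg).
\]
Here $fg$ is regarded as a function of $x_{A'}$, with $x_b$ and $x_z$ fixed. Note that $Q(g)$ does not contain the factor $\nu(x_b,x_z)$.

\medskip
\noindent\textbf{Step 1:} $\Lambda_N(f)\prec\sup_gQ(g)$.

Choose functions $g_i$ attaining the supremum in \eqref{lambda}, and let $g=g_b$. For fixed $x_b,x_z$, the functions $g_i$ with $i\in A'$ are test functions for the cut norm on $A'$. Hence
\[
\Lambda_N(f)\le\E_{x_b,x_z}u_b(x_b)u_z(x_z)\nu(x_b,x_z)\,\|fg\|_{u'} .
\]
Since $|fg|\le1$, the heavy pairs contribute $O(\gamma)$ by Lemma \ref{heavy} for $J_N$. For the light pairs we use Lemma \ref{gcs}. The weight $u_bu_z\nu$ has mean $O(1)$ and the box form is non-negative, so averaging gives
\[
\Lambda_N(f)\prec\E_{x_b,x_z}u_b(x_b)u_z(x_z)\nu(x_b,x_z)\,\Box_{u'}(fg).
\]
The right side equals
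\[
\E\,w_{J^*}\prod_{\omega\in\{0,1\}^{A'}}f(x_b,x_{A'}^\omega)\prod_{\omega\in\{0,1\}^{A'}}g(x_z,x_{A'}^\omega).
\]
The first product does not involve $x_z$, and the second does not involve $x_b$. By Lemma \ref{delete}(2) we may delete the edge $bz$, so this expression is $Q(g)+O(\gamma)$.

\medskip
\noindent\textbf{Step 2:} $Q(g)\prec\Lambda_{N\setminus\{b\}}(f)$ for every $g$.

The heavy pairs contribute $O(\gamma)$ to $Q(g)$, by Lemma \ref{heavy} for $J^*-bz$. For the light pairs, \eqref{budget2} and the induction hypothesis give $\Box_{u'}(fg)\prec\|fg\|_{u'}$. Therefore
\[
Q(g)\prec\E_{x_b,x_z}u_b(x_b)u_z(x_z)\,\|fg\|_{u'} .
\]
For each pair $(x_b,x_z)$ choose test functions attaining the cut norm. Together they form functions $g_i'(x_A,x_z)$ for $i\in A'$, with $|g'_i|\le1$ and $g_i'$ independent of $x_i$. The last average is then
\[
\E\,w_{J_{N\setminus\{b\}}}\,f\,g\prod_{i\in A'}g_i'\le\Lambda_{N\setminus\{b\}}(f).
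\]

\medskip
The two steps give $\Lambda_N(f)\prec\Lambda_{N\setminus\{b\}}(f)$. Condition \eqref{budget} remains true when $N$ shrinks, so we can repeat this until $N$ is empty. This proves (1).

For (2), fix $b\in A$ and take $N=A$, $u_z=u_b$, $m_z=m_b$. Then \eqref{budget} holds. Let $g$ be the function $f$ with $x_z$ in the place of $x_b$. Regarding $x_b,x_z$ as $x_b^0,x_b^1$, we see that $Q(g)=\Box_u(f)$. By Step 2 and part (1),
\[
\Box_u(f)\prec\Lambda_{A\setminus\{b\}}(f)\prec\|f\|_u .\qedhere
\]
\end{proof}

\subsection{Arbitrary patterns}

We can now control a count over any graph of bounded degree by a global cut norm.

\begin{thm}[Generalized von Neumann inequality]\label{vN}
Let $J$ be a graph on $I$ with maximum degree at most $\Delta$, and let all $u_i=1$. Let $A$ be a clique of $J$ with $|A|=j\ge1$ and $\Delta+j-1\le D$. Let $f:V^A\to[-1,1]$, and for $i\in A$ let $g_i:V^I\to[-1,1]$ be independent of $x_i$. Then
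\[
\Big|\E\,w_J\,f(x_A)\prod_{i\in A}g_i\Big|\prec\|f\|_{\rm cut}.
\]
\end{thm}

\begin{proof}
With all $m_i=0$ the system is admissible. For $U\subseteq I\setminus A$ put
\[
T_U=\E_{x_U}w_{J[U]}\,\|f\|_{u^{x_U}} .
\]
Then $T_\emptyset=\|f\|_{\rm cut}$, and the expression to be bounded is at most $T_{I\setminus A}$. So it suffices to show that $T_{U\cup\{z\}}\prec T_U$ for $z\notin U\cup A$.

Let $N$ be the set of neighbours of $z$ in $A$. By \eqref{lambda2},
\[
T_{U\cup\{z\}}=\E_{x_U}w_{J[U]}\,\Lambda_N(f),
\]
where $\Lambda_N$ is formed with the link weights $u_i^{x_U}$, $i\in A\cup\{z\}$. The heavy $x_U$ contribute $O(\gamma)$, by Lemma \ref{heavy} for $J[U\cup A\cup\{z\}]$. The parameter $m_i'$ of a link weight is the number of neighbours of $i$ in $U$. Hence
\[
m_i'\le\Delta-(j-1)-\1_N(i)\quad(i\in A),\qquad m_z'\le\Delta-|N| .
\]
As $|N|\le j$ and $\Delta+j-1\le D$, condition \eqref{budget} holds with $t=j$. For light $x_U$, Proposition \ref{inverse}(1) gives $\Lambda_N(f)\prec\|f\|_{u^{x_U}}$. Averaging over $x_U$ completes the proof.
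\end{proof}

\section{Transference}

It is convenient to work with sequences. Fix $t$, a number $D\ge2t-2$, and a non-principal ultrafilter on $\mathbb N$. Let $\Gamma_k$ be $(p_k,D,\gamma_k)$-uniform graphs with $\gamma_k\to0$. We suppress the index $k$ and write $\lim$ for the limit along the ultrafilter. From now on all vertex weights are $1$.

Let $\K_j\subseteq V^j$ be the set of ordered $j$-cliques. We give each of them the measure $p^{-\binom j2}n^{-j}$, and take $L^2$ norms and conditional expectations with respect to this measure. By Lemma \ref{delete}(3) with $U=\emptyset$, its total mass tends to $1$ for $j\le t$. Functions on $\K_j$ are extended by zero to $V^j$.

\subsection{Labellings and regularity}

The symmetric group $S_j$ acts on $\K_j$ by permuting coordinates. A \emph{labelling of level $j$} is a sequence of equivariant maps $\chi:\K_j\to L$, where $L$ is a finite $S_j$-set that does not depend on $k$. At level $0$ we allow only the constant labelling. Any sequence of maps $g$ from $\K_j$ to a fixed finite set, with $j\ge1$, is determined by a labelling, namely $x\mapsto(g(x\sigma))_{\sigma\in S_j}$.

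If $\psi$ has level $j-1$ and takes values in $L'$, put
\[
\partial\psi(x)=\big(\psi(x_{[j]\setminus\{i\}})\big)_{i\in[j]},\qquad x\in\K_j .
\]
A permutation of $x$ permutes and reorders its faces. This defines an action of $S_j$ on $(L')^j$ for which $\partial\psi$ is equivariant.

The next lemma is the usual energy argument, as in \cite{Ta1,ES}.

\begin{lem}\label{reg}
Let $\chi$ be a labelling of level $j\in[t]$ with values in $L$, and let $\xi>0$. There is a labelling $\psi$ of level $j-1$ such that for every $a\in L$ and every $\xi'>0$ we can write
\[
\1_{\chi=a}=\E(\1_{\chi=a}\mid\partial\psi)+f'+f'',
\]
where $|f'|,|f''|\le1$, $\ \lim\|f'\|_2\le\xi$ and $\lim\|f''\|_{\rm cut}\le\xi'$.
\end{lem}

\begin{proof}
For $j=1$ take $f'=0$; then $f''$ has mean zero, so its cut norm vanishes. Let $j\ge2$, and write $f_a^\psi=\E(\1_{\chi=a}\mid\partial\psi)$. The energy $\lim\sum_a\|f_a^\psi\|_2^2$ is at most $1$ and does not decrease when $\psi$ is refined. Let $M$ be its supremum over all $\psi$.

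Choose $\psi$ with energy at least $M-\xi^2$. Given $\xi'$, choose $\psi'$ with energy at least $M-\xi'^2$. Replacing $\psi'$ by $(\psi,\psi')$, we may assume that it refines $\psi$. Put
\[
f'=f_a^{\psi'}-f_a^\psi,\qquad f''=\1_{\chi=a}-f_a^{\psi'} .
\]
By Pythagoras' theorem $\lim\|f'\|_2\le\xi$.

The cut norm of $f''$ is attained by functions $g_i$ with values $\pm1$. Let $\psi''$ be a labelling which determines $\psi'$ and all the $g_i$. Then $\prod_ig_i$ is a function of $\partial\psi''$, and hence
\[
\lim\|f''\|_{\rm cut}=\lim\Big\langle f_a^{\psi''}-f_a^{\psi'},\prod_ig_i\Big\rangle
\le\lim\|f_a^{\psi''}-f_a^{\psi'}\|_2\le\xi'.\qedhere
\]
\end{proof}

\subsection{The dense model}

\begin{definition}
A \emph{model} consists of finite $S_j$-sets $L_j$ for $0\le j\le t$, with $|L_0|=1$, and a probability distribution $\kappa_j(\cdot\mid\bb)$ on $L_j$ for each $j\in[t]$ and $\bb\in L_{j-1}^j$. We require that $\kappa_j(a\sigma\mid\bb\sigma)=\kappa_j(a\mid\bb)$ for all $\sigma\in S_j$.
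\end{definition}

A model defines random labels $\lambda(y)\in L_j$ for all $j$-tuples $y$ of distinct elements of $[M]$, for any $M$. They are generated for $j=1,\dots,t$ in turn. For each $j$-set take an ordering $y$ and draw $\lambda(y)$ from $\kappa_j(\cdot\mid\partial\lambda(y))$, independently for different sets. Then extend $\lambda$ equivariantly to the other orderings. By the symmetry of $\kappa_j$, the law of $\lambda$ does not depend on the orderings chosen.

Let $F$ be a $t$-uniform hypergraph on $[v]$ with shadow $J$, and let $\FF$ be the family of non-empty subsets of edges of $F$. A \emph{type} for $F$ is a tuple $\bc=(c_B)_{B\in\FF}$ with $c_B\in L_{|B|}$. Put $\partial c_B=(c_{B\setminus\{i\}})_{i\in B}$, where $c_\emptyset$ is the element of $L_0$. An injective $y\in[M]^v$ has type $\bc$ if $\lambda(y_B)=c_B$ for all $B\in\FF$. This happens with probability
\begin{equation}\label{product}
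P_F(\bc)=\prod_{B\in\FF}\kappa_{|B|}(c_B\mid\partial c_B).
\end{equation}
For labellings $\chi_j:\K_j\to L_j$, the corresponding quantity in $\Gamma$ is
\[
P_F^\Gamma(\bc)=\E\,w_J\prod_{B\in\FF}\1\big[\chi_{|B|}(x_B)=c_B\big].
\]

\begin{thm}[Transference principle]\label{transfer}
Let $\chi_t$ be a labelling of level $t$, and let $\eta>0$. There are labellings $\chi_{t-1},\dots,\chi_1$ and a model on the label sets of $\chi_1,\dots,\chi_t$ such that
\[
\sum_{\bc}\big|\lim P_F^\Gamma(\bc)-P_F(\bc)\big|\le\eta|\FF|
\]
for every $F$ with $\Delta(F)+t-1\le D$.
\end{thm}

\begin{proof}
For $j=t,\dots,1$ in turn, let $\chi_{j-1}$ be given by Lemma \ref{reg}, applied to $\chi_j$ with $\xi=\eta/|L_j|$. In $\Gamma_k$, consider the distribution of $\chi_j$ on the cliques with $\partial\chi_{j-1}=\bb$, taking the uniform distribution on $L_j$ if there are no such cliques. Let $\kappa_j(\cdot\mid\bb)$ be its limit. By equivariance this is a model.

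List $\FF$ as $B_1,\dots,B_m$ in order of non-decreasing size. For $0\le l\le m$ put
\[
P^{(l)}(\bc)=\lim\E\,w_J\prod_{i\le l}\1\big[\chi_{|B_i|}(x_{B_i})=c_{B_i}\big]\ \cdot\ \prod_{i>l}\kappa_{|B_i|}(c_{B_i}\mid\partial c_{B_i}).
\]
Then $P^{(m)}=\lim P_F^\Gamma$. Also $P^{(0)}=P_F$, since $\lim\E w_J=1$. It suffices to prove that $\sum_\bc|P^{(l)}(\bc)-P^{(l-1)}(\bc)|\le\eta$ for each $l\ge1$.

Let $B=B_l$ and $j=|B|$. Summing over $c_{B_m},\dots,c_{B_{l+1}}$, in this order, removes the corresponding factors $\kappa$. What remains is
\begin{equation}\label{hybrid}
\sum_{a\in L_j}\sum_{\bc'}\big|\lim\E\,w_J\,G_{\bc'}(x)\,h_a(x_B)\big|,
\qquad h_a=\1_{\chi_j=a}-\E(\1_{\chi_j=a}\mid\partial\chi_{j-1}).
\end{equation}
Here $\bc'=(c_{B_i})_{i<l}$, and $G_{\bc'}$ is the indicator that $x$ has these labels. We used that the proper non-empty subsets of $B$ precede $B$. Thus on the support of $G_{\bc'}$ the conditional expectation is a constant, with limit $\kappa_j(a\mid\partial c_B)$.

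Write $h_a=f'+f''$ as in Lemma \ref{reg}. We have $\sum_{\bc'}G_{\bc'}\le1$. So for each $a$, by Lemma \ref{delete}(3), the total contribution of $f'$ is at most
\[
\lim\E\,w_J|f'(x_B)|=\lim\|f'\|_1\le\eta/|L_j| .
\]
No $B_i$ with $i<l$ contains $B$. Hence $G_{\bc'}$ is a product $\prod_{i\in B}g_i$ of indicators with $g_i$ independent of $x_i$. By Theorem \ref{vN}, the function $f''$ contributes $O(\xi'^{\,c})$ to each term of \eqref{hybrid}. The number of terms does not depend on $\xi'$. Letting $\xi'\to0$, we find that \eqref{hybrid} is at most $\eta$.
\end{proof}

Finally, maps that are not injective can be ignored. Taking $X=Y$ to be a single vertex in \eqref{unif} gives $n\ge\gamma^{-1/2}-1$, so $n\to\infty$. Let $i\ne j$. Then $\E\,w_J\1[x_i=x_j]$ is zero if $ij\in J$, and otherwise is $1/n+O(\gamma)$ by Lemma \ref{delete}(3). So for any sets $H$ of $t$-cliques,
\begin{equation}\label{inj}
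\lim\E\,w_J\prod_{e\in F}\1_H(x_e)=\lim\frac{\#\{\text{copies of $F$ in $H$}\}}{p^{\ell(F)}n^v}.
\end{equation}

\section{The relative removal lemma}

We use the dense removal lemma in the following form.

\begin{thm}[\cite{Go,NRS,RS}]\label{dense}
For every $t$-uniform $F$ on $v$ vertices and every $\eps_0>0$ there is $\delta_0>0$ such that the following holds for all sufficiently large $M$. A $t$-uniform hypergraph on $M$ vertices with at most $\delta_0M^v$ copies of $F$ can be made $F$-free by deleting at most $\eps_0\binom Mt$ edges.
\end{thm}

We apply it to a random hypergraph drawn from the model. We then replace the deleted edges by a set of types, which can be deleted in $\Gamma$ as well. Let $E$ be the hypergraph consisting of the single edge $[t]$. Since $\Delta(E)=t-1\le\Delta(F)$, Theorem \ref{transfer} applies to $E$ whenever it applies to $F$. A type $\bc$ for $F$ restricts to a type $\bc|_e$ for $E$ on each edge $e\in F$.

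\begin{proof}[Proof of Theorem \ref{main}]
Suppose that the theorem fails for some $F$ and $\eps$. Then there are graphs $\Gamma_k$ as in Section 4, and sets $H_k$ of their $t$-cliques, such that the limit \eqref{inj} is zero but no $H_k$ can be made $F$-free by $\eps p^{\binom t2}n^t$ deletions.

Let $|F|$ be the number of edges of $F$. Put $\eps_0=\eps/(8|F|)$ and let $\delta_0$ be given by Theorem \ref{dense}. Choose $\eta>0$ with
\[
\eta|\FF|\le\eps_0\delta_0,\qquad 2^t\eta\le\eps/4 .
\]
Apply Theorem \ref{transfer} to $\chi_t=\1_H$, with the trivial action on $L_t=\{0,1\}$. Let $M$ be large in terms of the model, $F$ and $\eps_0$. Let $H^*$ be the random hypergraph on $[M]$ formed by the $t$-sets with label $1$.

\medskip
\noindent\textbf{Step 1: deleting edges in the model.}
The expected number of copies of $F$ in $H^*$ is at most $\eta|\FF|M^v\le\eps_0\delta_0M^v$. So with probability at least $1-\eps_0$ there are at most $\delta_0M^v$ copies. In that case let $R$ be a set of edges given by Theorem \ref{dense}, and otherwise let $R=H^*$. Then $H^*\setminus R$ is always $F$-free.

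Let $y$ be a uniformly random injective $t$-tuple in $[M]$, independent of $\lambda$, and write $y\in R$ if its underlying set lies in $R$. Then $\PP(y\in R)\le2\eps_0$. Call a type $\ba$ for $E$ \emph{bad} if
\[
P_E(\ba)=0\qquad\text{or}\qquad\PP(y\in R\mid y\text{ has type }\ba)\ge\frac1{2|F|}.
\]
The bad types have total probability at most $2|F|\cdot2\eps_0=\eps/2$ under $P_E$.

\medskip
\noindent\textbf{Step 2: if $c_e=1$ for all $e\in F$, then some $\bc|_e$ is bad.}
Suppose that none is. Every factor of \eqref{product} is a factor of some $P_E(\bc|_e)$, so $P_F(\bc)>0$.

Now let $y$ be a uniformly random injective $v$-tuple, and fix $e\in F$. Let $Z$ be the proportion of the injective extensions of $y_e$ to a $v$-tuple that have type $\bc$. Condition on $y_e$ and on the event that it has type $\bc|_e$. Each extension then has type $\bc$ with probability $\theta=P_F(\bc)/P_E(\bc|_e)>0$. For two extensions that meet only in $y_e$ these events are independent, by \eqref{product} applied to their union. All but a proportion $O(1/M)$ of the pairs of extensions are of this kind. So $Z$ has conditional mean $\theta$ and conditional variance $O(1/M)$. Therefore
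\begin{align*}
\PP(y_e\in R\mid y\text{ has type }\bc)
&=\theta^{-1}\,\E\big(\1[y_e\in R]\,Z\mid y_e\text{ has type }\bc|_e\big)\\
&=\PP(y_e\in R\mid y_e\text{ has type }\bc|_e)+O(\theta^{-1}M^{-1/2}).
\end{align*}
There are finitely many types, so for $M$ large this is less than $1/|F|$ for every such $\bc$ and $e$. Hence with positive probability $y$ has type $\bc$ and no $y_e$ lies in $R$. Then $y$ is a copy of $F$ in $H^*\setminus R$, which is impossible.

\medskip
\noindent\textbf{Step 3: deleting cliques in $\Gamma$.}
Delete from $H_k$ every clique that has an ordering of bad type with respect to $\chi_1,\dots,\chi_t$. The number of deletions is at most $p^{\binom t2}n^t\sum_{\ba\text{ bad}}P_E^\Gamma(\ba)$. By Theorem \ref{transfer},
\[
\lim\sum_{\ba\text{ bad}}P_E^\Gamma(\ba)\le\eps/2+2^t\eta<\eps .
\]
Every copy of $F$ in $H_k$ has a type $\bc$ with $c_e=1$ for all $e\in F$, so by Step 2 it loses an edge. For some $k$ we have therefore made $H_k$ free of $F$ by fewer than $\eps p^{\binom t2}n^t$ deletions. This is a contradiction.
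\end{proof}

\section{Proof of the remaining results}

\subsection{The theorems of Tur\'an and Ramsey}

\begin{proof}[Proof of Theorem \ref{ramsey}]
(1) Suppose that this fails. Then there are $\Gamma_k$ as in Section 4 and sets $H_k$, each containing a proportion at least $\pi(F)+\eps$ of the $t$-cliques, for which the limit \eqref{inj} is zero. Fix $M\ge v$ such that every $F$-free hypergraph on $M$ vertices has edge density at most $\pi(F)+\eps/2$.

Apply Theorem \ref{transfer} to $\chi_t=\1_H$, and let $H^*$ be the random hypergraph on $[M]$ as before. Its expected edge density is at least $\pi(F)+\eps-2^t\eta$. It contains a copy of $F$ with probability at most $\eta|\FF|M^v$. Hence
\[
\pi(F)+\eps-2^t\eta\le\pi(F)+\eps/2+\eta|\FF|M^v,
\]
which is false for small $\eta$.

(2) Suppose that this fails. Then there are $\Gamma_k$ and $r$-colourings $\chi_t$ of their $t$-cliques such that the limit \eqref{inj} is zero for each colour class. By Ramsey's theorem, fix $M$ such that every $r$-colouring of the $t$-subsets of $[M]$ has a monochromatic copy of $F$. Theorem \ref{transfer} gives a random $r$-colouring of these subsets in which the expected number of monochromatic copies is at most $\eta|\FF|M^v$. For small $\eta$ this is less than $1$, a contradiction.
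\end{proof}

\subsection{Random graphs and orthogonality graphs}

For $F=K_s^{(t)}$ we have $\Delta(F)=s-1$, and so $D=s+t-2$.

\begin{proof}[Proof of Corollary \ref{random}]
The first assertion follows from Theorems \ref{main} and \ref{ramsey} and Lemma \ref{A2}. For the second, since $\alpha<2/(t-1)$, the number of $t$-cliques is $(1+o(1))p^{\binom t2}n^t/t!$ with high probability. This is the standard second moment estimate \cite[Chapter 3]{JLR}. The expected number of $s$-cliques is at most
\[
p^{\binom s2}n^s=p^{\binom t2}n^t\,\big(np^{(s+t-1)/2}\big)^{s-t}=o\big(p^{\binom t2}n^t\big).
\]
Apply Markov's inequality, and discard one $t$-subset of each $s$-clique.
\end{proof}

\begin{proof}[Proof of Corollary \ref{orth}]
We have $d=2D+1$. By Lemma \ref{A3}, the graph $\Gamma_{d,q}$ is $(p,\beta)$-jumbled with
\[
\frac{\beta}{p^Dn}\le2^{D+1}q^{D-d/2}=2^{D+1}q^{-1/2}.
\]
For large $q$, Lemma \ref{A1} and Theorem \ref{ramsey}(2) apply.
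\end{proof}

\appendix
\section{Examples of uniform graphs}

\begin{lem}\label{A1}
A $(p,\beta)$-jumbled graph with $\beta\le\gamma p^Dn$ is $(p,D,\gamma)$-uniform.
\end{lem}

\begin{proof}
The right side of \eqref{unif} is at least $\gamma p^Dn(|X|+|Y|)$, and this is at least $\beta\sqrt{|X||Y|}$.
\end{proof}

\begin{lem}\label{A2}
If $p^Dn\ge40\gamma^{-2}\log n$, then $G(n,p)$ is $(p,D,\gamma)$-uniform with probability $1-o(1)$.
\end{lem}

\begin{proof}
Fix non-empty $X,Y$, and let $T$ be the right side of \eqref{unif}. The count $e(X,Y)$ is a sum of independent variables with values in $[0,2]$. Its mean is $\mu=p|X||Y|-p|X\cap Y|$, and its variance is at most $2\mu\le2T/\gamma$. Also $p|X\cap Y|\le T/2$, because $\gamma p^{D-1}n\ge2$. By Bernstein's inequality, \eqref{unif} fails with probability at most
\[
2\exp\Big(-\frac{T^2/4}{4T/\gamma+2T/3}\Big)\le2e^{-\gamma T/20}\le2n^{-2(|X|+|Y|)},
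\]
where we used $T\ge\gamma p^Dn(|X|+|Y|)$. The sum of these bounds over all non-empty $X,Y$ is $O(n^{-2})$.
\end{proof}

The last example is well known; see \cite{AK}.

\begin{lem}\label{A3}
Let $d\ge3$ and $q\ge4$. The graph $\Gamma_{d,q}$ has $n\ge q^{d-1}/2$ vertices, and it is $(p,q^{(d-2)/2})$-jumbled for some $p\ge1/(2q)$.
\end{lem}

\begin{proof}
Put $n_j=(q^j-1)/(q-1)$. Let $W$ be the matrix of the orthogonality relation on all $n_d$ lines of $\mathbb F_q^d$. Each line is orthogonal to $n_{d-1}$ lines, and two distinct lines are both orthogonal to $n_{d-2}$ lines. So $W^2$ acts as multiplication by $n_{d-1}-n_{d-2}=q^{d-2}$ on vectors with sum zero. This gives the jumbledness inequality for all sets of lines, with $p=n_{d-1}/n_d\ge1/(2q)$. In particular it holds for sets of vertices of $\Gamma_{d,q}$. At most $2q^{d-1}$ vectors satisfy $x\cdot x=0$, so $n\ge(q^d-2q^{d-1})/(q-1)\ge q^{d-1}/2$.
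\end{proof}

\end{document}
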